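\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{con}{Conventions}
\numberwithin{equation}{section}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\newcommand\CC{\mathbb C}\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}\newcommand\BB{\mathbb B}
\newcommand\EE{\mathbb E}\newcommand\HH{\mathbb H}
\newcommand\cH{\mathcal H}\newcommand\cE{\mathcal E}
\newcommand\cS{\mathcal S}\newcommand\cF{\mathcal F}
\newcommand\cT{\mathcal T}\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}\newcommand\cM{\mathcal M}
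\newcommand\kk{\mathfrak k}\newcommand\db{\bar\partial}
\newcommand\tX{\widetilde X}

\title[Property (T) and geometrically-special varieties]{Property (T) and fundamental groups of varieties with many rational points over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fundamental group of a smooth projective geometrically-special variety is virtually an extension of a free abelian group by a group with Kazhdan's property (T). In particular, its amenable quotients are virtually abelian. Granting the recently announced geometric Lang conjecture and the abelianity theorem for special varieties, we show that the Kazhdan group can be taken without finite quotients, and we settle the case of a generically large fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

A projective variety with many rational points is expected to have a virtually abelian fundamental group. Over function fields, this has been verified for linear quotients of the fundamental group. The purpose of this paper is to obtain restrictions on the whole group.

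\subsection{The abelianity conjecture}
The following notion was introduced by Javanpeykar and Rousseau \cite{JR}.

\begin{definition}
A complex projective variety $X$ is \emph{geometrically-special} if every dense open subset contains a point $x$ for which there are a smooth projective pointed curve $(C,c)$ and morphisms $f_i\colon (C,c)\to (X,x)$, $i\geq1$, whose graphs have dense union in $C\times X$. We call $(f_i)$ a \emph{covering set}.
\end{definition}

\begin{conjecture}[Campana, Javanpeykar--Rousseau]\label{conj}
The fundamental group of a smooth projective geometrically-special variety is virtually abelian.
\end{conjecture}

\begin{theorem}[Javanpeykar--Rousseau \cite{JR}]\label{thm:JR}
Let $X$ be smooth, projective and geometrically-special.
\begin{enumerate}
\item Connected finite \'etale covers of $X$, and projective varieties rationally dominated by $X$, are geometrically-special.
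\item The Albanese map of $X$ is surjective with connected fibres.
\item Every homomorphism $\pi_1(X)\to\mathrm{GL}_n(\CC)$ has virtually abelian image.
\end{enumerate}
\end{theorem}

Part (3) is the analogue of theorems of Campana for special varieties \cite{Ca04} and of Yamanoi for varieties with a dense entire curve \cite{Yam10}. Those theorems have since been extended to open varieties and to representations in positive characteristic \cite{CDY,CDHP,DY}. A preprint of OpenAI \cite{OAI} removes linearity altogether for special varieties. It does not apply directly here, since the specialness of geometrically-special varieties is an orbifold form of Lang's conjecture.

\subsection{The kernel of the Albanese map}
By Theorem \ref{thm:JR}, the irregularities of the finite \'etale covers of $X$ are at most $\dim X$. Conjecture \ref{conj} says that the group $N$ in the following theorem is finite.

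\begin{theorem}[Main Result, I]\label{thm:I}
Let $X$ be a smooth projective geometrically-special variety, and let $X'\to X$ be a connected finite \'etale cover with largest possible irregularity $q$. Then there is an exact sequence
\[1\to N\to\pi_1(X')\to\ZZ^{2q}\to1,\]
where $N$ is the image of the fundamental group of a general fibre of $X'\to\Alb(X')$. The group $N$ has Kazhdan's property \textup{(T)}.
\end{theorem}

A Kazhdan group has finite image in any discrete group with the Haagerup property, and a finitely generated finite-by-abelian group is virtually abelian. This gives the following.

\begin{corollary}
Every quotient of $\pi_1(X)$ with the Haagerup property is virtually abelian. This applies to amenable quotients and to quotients acting metrically properly on a \textup{CAT(0)} cube complex.
\end{corollary}

\subsection{Finite quotients and big homomorphisms}
Theorem \ref{thm:I} depends only on published results. Our other two theorems use the following recent statements.
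\begin{itemize}
\item[(Ab)] A special smooth projective variety has virtually abelian fundamental group \cite[Theorem 1.1]{OAI}.
\item[(GL)] A smooth projective variety of general type has a dense open subset such that every subvariety meeting it is of general type.
\end{itemize}
Statement (GL) is the geometric Lang conjecture. OpenAI has announced a proof, as reported in \cite[Theorem 3.4]{CF}. We have not seen that proof, and we keep both statements as explicit hypotheses.

Call a homomorphism from $\pi_1(X)$ to an arbitrary group \emph{big} if, for every positive-dimensional subvariety through a very general point, the fundamental group of a desingularization has infinite image. The next theorem is proved in \cite{JR} when the target is $\mathrm{GL}_n(\CC)$.

\begin{theorem}[Main Result, II]\label{thm:II}
Assume \textup{(Ab)} and \textup{(GL)}. Let $X$ be smooth, projective and geometrically-special. If $\pi_1(X)$ admits a big homomorphism, then a finite \'etale cover of $X$ is birational to an abelian variety.
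\end{theorem}

\begin{theorem}[Main Result, III]\label{thm:III}
Assume \textup{(Ab)} and \textup{(GL)}. Let $X$ be smooth, projective and geometrically-special. Then every residually finite or virtually torsion-free quotient of $\pi_1(X)$ is virtually abelian, and so is the \'etale fundamental group. Moreover, in Theorem \ref{thm:I} one can choose $X'$ so that $N$ has no non-trivial finite quotient.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. Granting (Ab) and (GL), the only case left is that $N$ has an infinite simple quotient with property (T).

\subsection{Outline of paper}
Section \ref{s:alb} gives the exact sequence, and Section \ref{s:hil} contains a rigidity lemma for flat Hilbert bundles. In Section \ref{s:mixed} we show that a geometrically-special variety carries no one-form of a certain kind with infinite-dimensional coefficients. In Section \ref{s:T} we construct such a form when $N$ fails to have property (T). Section \ref{s:fin} proves Theorems \ref{thm:II} and \ref{thm:III}.

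The relation between property (T) and harmonic forms is due to Mok, Korevaar--Schoen and Shalom; see \cite{Sha}. Section \ref{s:mixed} adapts the Bloch--Ochiai argument, in the differential-algebraic language of Manin and Buium. The idea of proving that monodromy acts discretely on a space of image germs, and then compactifying fibres by a volume bound, also occurs in \cite{OAI}.

\begin{con}
We work over $\CC$. Given $X$, we write $\Gamma=\pi_1(X)$, $\tX$ for the universal cover, $a\colon X\to A$ for the Albanese map, $q=\dim A$ and $N=\ker(\Gamma\to\pi_1(A))$. The letter $\omega$ denotes a K\"ahler form in a hyperplane class.
\end{con}

\section{Albanese maps}\label{s:alb}

Throughout, $X$ is smooth, projective and geometrically-special. Given a covering set, fix an ultrafilter $\mathcal U$ on the indices which contains $\{i:\operatorname{graph}(f_i)\not\subset Z\}$ for every proper closed $Z\subset C\times X$. ``Almost all'' refers to $\mathcal U$, and a sequence of numbers is \emph{bounded} if it is bounded on a member of $\mathcal U$. If $Z_i$ are irreducible subvarieties of a scheme of finite type, the smallest closed subset containing almost all $Z_i$ is irreducible. We call it their \emph{limit}.

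The following is the analogue of \cite[Proposition 4.12]{CDY}.

\begin{proposition}\label{p:exact}
The group $N$ is the image of $\pi_1(F)$, for $F$ a general fibre of $a$. In particular, it is finitely generated.
\end{proposition}
\begin{proof}
Let $A^0\subset A$ be the open set over which $a$ is smooth. The image of $\pi_1(F)$ is normal in $\Gamma$, and the quotient $R$ is a quotient of $\pi_1(A^0)$. Let $D$ be the union of the prime divisors in $A\setminus A^0$ whose meridians are non-trivial in $R$. Then $R$ is a quotient of $\pi_1(A\setminus D)$, and we must show that $D$ is empty.

Otherwise $D=p^{-1}(D_1)$, where $p\colon A\to A_1$ is a non-zero quotient and $D_1$ is reduced and ample. Take a covering set and put $h_i=paf_i$. For almost all $i$, every point of $h_i^*D_1$ has multiplicity at least two. Indeed, a small loop around a point of multiplicity one would map to a meridian of $D$, although it bounds a disc in $X$.

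We apply Yamanoi's results \cite[Corollary 2 and Proposition 5]{Yam15}, in the form used in \cite{JR}. Let $D'\subset A_1$ be a prime divisor, let $Z\subset A_1$ be closed of codimension at least two, and let $\varepsilon>0$. Then the maps $h\colon C\to A_1$ with image not contained in a certain proper closed subset satisfy
\[\deg h^*D'\leq\#h^{-1}(D')+\varepsilon\deg h^*D_1+O(1),\qquad \#h^{-1}(Z)\leq\varepsilon\deg h^*D_1+O(1).\]
Take for $D'$ the components of $D_1$, and for $Z$ its singular locus. For small $\varepsilon$ we get
\[\tfrac34\deg h_i^*D_1\leq\#h_i^{-1}(D_1)+O(1)\leq\tfrac12\deg h_i^*D_1+O(1).\]
There are only finitely many pointed maps $C\to A_1$ of bounded degree. So almost all $h_i$ coincide, contrary to the choice of $\mathcal U$.
\end{proof}

From now until the end of Section \ref{s:T}, we assume that \emph{no finite \'etale cover of $X$ has larger irregularity}. The Albanese kernel of the cover with group $\Gamma'$ is then $N\cap\Gamma'$.

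\begin{lemma}\label{l:fab}
Every finite index subgroup of $N$ has finite abelianization. Hence every virtually solvable quotient of $N$ is finite.
\end{lemma}
\begin{proof}
It suffices to treat a characteristic subgroup $N'$ of finite index. The group $\Gamma/[N',N']$ is virtually polycyclic, hence linear, hence virtually abelian by Theorem \ref{thm:JR}. Its rank is $2q+b_1(N')$, so $b_1(N')=0$ by maximality of $q$.
\end{proof}

\section{Flat Hilbert bundles}\label{s:hil}

Let $W$ be a projective manifold and $\cH$ the flat bundle of a unitary representation of $\pi_1(W)$ on a Hilbert space $H$. Elliptic regularity and the K\"ahler identities hold with coefficients in $\cH$, and so do the Hodge decompositions, with images replaced by their $L^2$-closures. In particular, holomorphic forms are harmonic and holomorphic sections are parallel. The reduced cohomology $\overline H^1(\pi_1(W),H)$ is the space of harmonic one-forms.

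The image of a meromorphic map from a vector bundle to $\cH$ agrees generically, after blowing up $W$, with a holomorphic subbundle $\cS$ of finite rank. To see this, principalize the ideal generated by the scalar coefficients of the top non-zero exterior power. We make such blow-ups without comment. The Chern form $\sigma_{\cS}$ of $\det\cS^\vee$ is semipositive. Its kernel consists of the vectors $\xi$ along which $\cS$ is parallel, that is, $\nabla_\xi\cS\subset\cS$.

We also consider extensions of representations
\begin{equation}\label{e:ext}0\to H\to E\to V\to0,\end{equation}
with $V$ trivial of finite dimension $p$. Let $\cE$ be the associated flat bundle. On a curve, its subbundles of finite rank have degree at most zero. If $\eta$ is a closed holomorphic one-form with values in $\cE$, we write $\eta_V$ for its image in $V$ and, for some Hermitian product on $V$, put
\[\theta=i\langle\eta_V\wedge\eta_V\rangle,\qquad T^v=\ker\eta_V.\]
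Kernels and images are always taken at the general point.

\begin{lemma}\label{l:stokes}
Assume that $\eta_V\colon T_W\to V$ is generically surjective. Let $\sigma$ be the form attached as above to a subbundle of some flat unitary bundle, and put $\cF=T^v\cap\ker\sigma$. If $\cS=\eta(\cF)\subset\cH$ is parallel along $\cF$, then it is parallel along $T^v$.
\end{lemma}
\begin{proof}
Let $s$ be the generic rank of $\sigma$ on $T^v$ and $e$ the rank of $\cS$. We may assume $s,e\geq1$. Let $P$ be the orthogonal projection onto $\cS$. A local flat splitting of $\cE$ gives an $\cH$-component $\eta_H$ of $\eta$; put $\chi=i\langle\eta_H\wedge\eta_H\rangle$. Since $\eta_V\wedge\theta^p=0$, the form
\[\Psi=i\langle P\eta_H\wedge\eta_H\rangle\wedge\chi^{e-1}\wedge\sigma^{s-1}\wedge\theta^p\wedge\omega^{\dim W-p-s-e}\]
is independent of the splitting, and is smooth on $W$. The form $i\partial\db\Psi$ is obtained from $\Psi$ by replacing $P$ with $i\partial\db P$.

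We compute it at a general point. Because of the factor $\theta^p$, we may restrict to a local leaf of $T^v$. There $P$ and $\sigma$ come from the $s$-dimensional local leaf space of $\cF$. Let $B_k\colon\cS\to\cS^\perp$ be the components of the second fundamental form in a $\sigma$-orthonormal frame of that space. Writing $\cS$ as a graph and expanding $P$ to second order gives
\[i\partial\db P\wedge\sigma^{s-1}=\frac1s\sum_k(B_kB_k^*-B_k^*B_k)\,\sigma^s.\]
Because of the factor $\sigma^s$, we may now restrict the remaining factors to $\cF$, which $\eta$ maps onto $\cS$. Therefore
\[i\partial\db\Psi=-\frac1{se}\sum_k\operatorname{tr}(B_k^*B_k)\;\chi^e\wedge\sigma^s\wedge\theta^p\wedge\omega^{\dim W-p-s-e}.\]
The last product is generically a positive volume form. By Stokes' theorem, all $B_k$ vanish.
\end{proof}

\section{Mixed forms}\label{s:mixed}

\begin{definition}
A \emph{mixed form} on $X$ consists of an extension \eqref{e:ext} of representations of $\Gamma$ and a closed holomorphic one-form $\eta$ with values in $\cE$, such that
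\begin{enumerate}
\item $H$ has no non-zero finite-dimensional $N$-invariant subspace;
\item $\eta$ is non-zero on a general fibre of $a$.
\end{enumerate}
\end{definition}

Condition (1) passes to finite index subgroups of $N$.

\begin{theorem}\label{t:nomixed}
There is no mixed form on $X$.
\end{theorem}

Suppose there is one. Among the mixed forms on all finite \'etale covers, choose one with $\dim V$ minimal, and rename the cover $X$. We may replace $E$ by the closed span of the values of $\eta$. As $a$ is surjective, $\eta_V$ is then generically surjective.

The vectors of $E$ fixed by a finite index subgroup of $N$ form a $\Gamma$-invariant subspace meeting $H$ trivially. It is zero, since otherwise dividing by it would decrease $\dim V$. Consequently:
\begin{itemize}
\item[($*$)] On a smooth quasi-projective variety dominating $X$, no non-zero finite rank subbundle of $\cH$, and no non-zero section of $\cE$, is parallel along $T^v$.
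\end{itemize}
Indeed, it would be parallel on a component of a general fibre over $A$. By Proposition \ref{p:exact}, the fundamental group of that component maps onto a finite index subgroup of $N$.

Let $u\colon\tX\to E$ be a primitive of $\eta$. It is equivariant for an affine action of $\Gamma$ on $E$.

\subsection{The kernel of $\eta$ is algebraically integrable}

\begin{proposition}\label{p:fib}
After blowing up $X$, there is a fibration $g\colon X\to Y$ onto a smooth projective variety of positive dimension with the following property. Over a dense open subset $Y^0$, the flat bundle $\cE$ and the form $\eta$ descend to $Y^0$, and $\eta$ is injective on $T_{Y^0}$.
\end{proposition}
\begin{proof}
\emph{Step 1: an invariant metric.} Put $\cT=\eta(T^v)\subset\cH$, $\rho=\sigma_{\cT}$ and $\cF=T^v\cap\ker\rho$. As $\eta$ is closed, $\nabla_\xi\eta(\epsilon)\equiv\nabla_\epsilon\eta(\xi)$ modulo $\cT$ for $\xi,\epsilon\in T^v$. Hence
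\[\eta(\cF)=\{x\in\cT:\nabla_\epsilon x\in\cT\text{ for all }\epsilon\in T^v\}.\]
For such an $x$ and $\xi\in\cF$, we have $\nabla_\epsilon\nabla_\xi x=\nabla_\xi\nabla_\epsilon x+\nabla_{[\epsilon,\xi]}x\in\cT$. So $\eta(\cF)$ is parallel along $\cF$. By Lemma \ref{l:stokes} and ($*$) it is zero. Thus $\ker(\theta+\rho)=\ker\eta$ generically.

Let $X^0$ be a dense Zariski open set on which this equality holds, $\eta_V$ is surjective, and $\eta$ has constant rank $r$. Its preimage $\tX^0$ is connected. At each point of $\tX^0$, the image of $u$ is a germ of an $r$-dimensional submanifold of $E$. These germs form a connected complex manifold $M$, which is Hausdorff by the identity theorem. We have $u=\iota\circ\varpi$ with $\varpi\colon\tX^0\to M$ a surjective submersion and $\iota$ an immersion. The form $\theta+\rho$ descends to a $\Gamma$-invariant K\"ahler metric on $M$.

\emph{Step 2: discreteness.} The closure $G$ of the image of $\Gamma$ in the isometry group of $M$ is a Lie group acting properly. Suppose its Lie algebra $\mathfrak g$ is non-zero.

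By the maximum principle, holomorphic maps $\tX\to E$ which converge locally uniformly on $\tX^0$ converge on $\tX$. Hence $\iota\circ\gamma\circ\varpi$ extends to $\tX$ for every $\gamma\in G$. Taking difference quotients, so does $d\iota(\xi)\circ\varpi$ for $\xi\in\mathfrak g$. These last maps span a non-zero finite-dimensional representation of $\Gamma$. By Theorem \ref{thm:JR}, some finite index subgroup $\Gamma'$ has an eigenvector $s\colon\tX\to E$ in it. Multiplying $s$ by the exponential of a primitive of a holomorphic one-form, we may assume that its character is unitary.

The image of $s$ in $V$ is then constant. If it is zero, $s$ is constant and spans a $\Gamma'$-invariant line in $H$, which is excluded. If it is non-zero, the character is trivial and $V\neq0$. In that case $ds$ is a closed holomorphic $\cH$-valued form on a finite cover of $X$. By minimality of $\dim V$, it vanishes on the general Albanese fibre. So the general value of $s$ is fixed by $N\cap\Gamma'$, which is also excluded. Hence $G$ is discrete.

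\emph{Step 3: algebraicity.} Choose a ball in $M$ disjoint from its non-trivial $G$-translates. For $m$ in this ball, the image of $\varpi^{-1}(m)$ is a closed submanifold of $X^0$. Since $\int_X(\theta+\rho)^r\wedge\omega^{\dim X-r}$ is finite, almost all these submanifolds, in the sense of Lebesgue measure, have finite volume. By Bishop's theorem their closures are algebraic. Thus the leaves of $\ker\eta$ through a set of positive measure are algebraic. The Chow scheme has countably many components, so $\ker\eta$ is the foliation of a rational fibration $g$.

An element of the fundamental group of a general fibre of $g$ can be represented in all nearby fibres. It therefore fixes $u(x)$ for $x$ in an open set. These values span a dense affine subspace of $E$, so the element acts trivially. Hence the affine action and $u$ descend to a dense open subset of $Y$.
\end{proof}

Note that ($*$) also holds on varieties dominating $Y^0$, as one sees on a fibre product with $X$. Fix a covering set $(f_i)$ whose base point lies over $Y^0$, and put $h_i=gf_i$.

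\begin{lemma}\label{l:unb}
The degrees of the $h_i\colon C\to Y$ are not bounded.
\end{lemma}
\begin{proof}
Otherwise let $T$ be the limit of the $h_i$ in the scheme of pointed maps of bounded degree. Let $D\subset C\times T$ be the reduced preimage of $Y\setminus Y^0$. It misses $\{c\}\times T$. Shrinking $T$, we may assume that $T$ is smooth and that $D$ is finite \'etale over $T$.

Pull back the affine action on $E$ to $\pi_1(C\times T\setminus D)$. Each meridian of $D$ is conjugate to one in a fibre $C\times\{h_i\}$, and acts trivially because $h_i$ lifts to $X$. Loops in $\{c\}\times T$ act trivially too. So almost all $f_i$ induce the same affine action of $\pi_1(C,c)$.

For two such indices, $u\circ\tilde f_i-u\circ\tilde f_j$ is a holomorphic section of $f_i^*\cE$ vanishing at $c$. Its image in $V$ is constant, hence zero. It is then a parallel section of $f_i^*\cH$, hence zero. Since $\eta$ is injective on $T_{Y^0}$, we get $h_i=h_j$, contrary to the choice of $\mathcal U$.
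\end{proof}

\subsection{Sections with few poles}
Let $\FF$ be the ultrapower $\CC(C)^{\mathcal U}$. The $h_i$ embed $\CC(Y)$ in $\FF$. Fix a non-constant $t\in\CC(C)$ and give $\FF$ the derivation $D=d/dt$. Let $\BB\subset\FF$ be the subfield of elements of bounded degree.

Let $\EE_0$ be the $\CC(Y)$-span of the sections $\nabla_{\xi_1}\cdots\nabla_{\xi_l}\eta(\xi_0)$, where the $\xi_j$ are rational vector fields on $Y$. These sections are meromorphic on $X$. By Cramer's rule, finitely many elements of $\EE_0$ which are independent over $\CC(Y)$ are pointwise independent on a dense Zariski open set. Put
\[\EE=\EE_0\otimes_{\CC(Y)}\FF,\qquad\HH=\ker(\EE\to V\otimes\FF).\]
Every $\CC$-derivation $\delta$ of $\FF$ gives an operator $\nabla_\delta$ on $\EE$ and an element $\eta(\delta)\in\EE$, and
\[[\nabla_\delta,\nabla_{\delta'}]=\nabla_{[\delta,\delta']},\qquad\nabla_\delta\eta(\delta')-\nabla_{\delta'}\eta(\delta)=\eta([\delta,\delta']).\]

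An element of $\EE$ specializes, for almost all $i$, to a meromorphic section of $f_i^*\cE$. Call it \emph{bounded} if the degree of the polar divisor of this section is bounded. The bounded elements form $\BB$-subspaces $\HH^b\subset\EE^b$, stable under $\nabla_D$, and $\eta(D)\in\EE^b$. Define
\[\kk=\{\delta:\delta\BB=0,\ \nabla_\delta\HH^b=0\},\qquad\cK=\eta(\kk)\subset\EE.\]
The $\FF$-vector space $\kk$ is stable under $[D,\cdot\,]$.

\begin{lemma}\label{l:bounded}
There are $\delta_1,\dots,\delta_m\in\kk$ such that the $\eta(\delta_j)$ are bounded and span $\cK$, and $\nabla_{\delta_j}\EE^b\subset\HH^b$.
\end{lemma}
\begin{proof}
The image of $\EE^b$ in $V\otimes\BB$ is stable under $D$, so its reduced echelon basis is killed by $D$. Lift this basis to $x_1,\dots,x_n\in\EE^b$. Then $\nabla_Dx_k\in\HH^b$ and $\eta(D)\equiv\sum g_kx_k$ modulo $\HH^b$. The $g_k$ are coordinates of $\eta_V(D)$, so $g_k\,dt$ specializes to holomorphic forms on $C$.

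For $\delta\in\kk$ put
\[\phi(\delta)=(\eta(\delta),\nabla_\delta x_1,\dots,\nabla_\delta x_n)\in\EE\oplus\HH^n.\]
This depends only on the restriction of $\delta$ to a finitely generated field, so $\cM=\phi(\kk)$ has finite dimension. If $\phi(\delta)=(y,z_1,\dots,z_n)$, then
\[\phi([D,\delta])=\Big(\nabla_Dy-\sum g_kz_k,\ \nabla_Dz_1,\dots,\nabla_Dz_n\Big).\]
Thus $\cM$ specializes to subbundles $\cM_i\subset f_i^*(\cE\oplus\cH^n)$ preserved by a \emph{holomorphic} connection. They have degree zero, and their subbundles have degree at most zero. So they are semistable, and $\cM_i(2g(C)c)$ is globally generated.

It follows that $\cM$ has a basis $\phi(\delta_j)$ with bounded entries. Finally, every element of $\EE^b$ is a $\BB$-combination of the $x_k$ modulo $\HH^b$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t:nomixed}}
\emph{Step 1: a model of finite type.} The conditions defining $\kk$ are linear forms belonging to $\Omega_{\FF/\CC}$. Their span meets $\Omega_{\CC(Y)/\CC}\otimes\FF$ in a finite-dimensional space. So there is a finite tuple $b$ of elements of $\BB$ and $\HH^b$ such that the derivations killing $b$ have the same restrictions to $\CC(Y)$ as those in $\kk$.

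Let $L\subset\FF$ be generated over $\CC(Y)$ by the scalar entries of $b$ and the coordinates of its other entries in a basis of $\EE_0$. A derivation of $L$ killing $b$ is determined by its restriction to $\CC(Y)$. Let $W$ be a smooth projective model of a finite extension of $L$, chosen to admit a morphism to $X$ over $Y$. On $W$, the tuple $b$ is a meromorphic section of a flat unitary bundle $\cH'$. Put
\[\ell=\CC\cdot(1,b)\subset\CC\oplus\cH',\qquad\sigma=\sigma_\ell,\qquad\cF=\ker\sigma=\ker\nabla b.\]
The foliation $\cF$ is defined over $L$, where $\cF\otimes\FF=\kk|_L$. Thus $\eta$ identifies $\cF\otimes\FF$ with $\cK$.

\emph{Step 2: $\cF\neq0$.} Otherwise $\ell^{-1}$ is nef and big. Then a multiple of $\ell^{-1}$ is the sum of an effective divisor and the pullback of an ample divisor on $Y$. The inclusion $L\subset\FF$ lifts almost all $h_i$ to maps $C_i\to W$, where $C_i\to C$ is finite of some degree $d_i$. Almost none of these maps has image in the effective divisor. The degree of $\ell^{-1}$ on $C_i$ is $d_i$ times the number of poles of the $i$-th specialization of $b$. So the degrees of the $h_i$ are bounded, contradicting Lemma \ref{l:unb}.

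\emph{Step 3: the shape of the leaves.} By Lemma \ref{l:bounded}, $\cK$ is spanned by bounded vectors. Their images in $V\otimes\FF$ have entries in $\BB$. Hence $\cK\cap\HH$ is spanned by elements of $\HH^b$. It follows that both $\eta(\cF\cap T^v)$ and $\eta_V(\cF)$ are parallel along $\cF$.

By Lemma \ref{l:stokes} and ($*$), we get $\cF\cap T^v=0$. Now apply Lemma \ref{l:stokes} to $\eta_V$, regarding $V$ as a unitary representation extended by zero. It shows that $\eta_V(\cF)$ is a constant subspace $V_1\subset V$, of dimension $e\geq1$.

For $\nu\in V_1$, let $\xi_\nu\in\cF$ be the rational vector field with $\eta_V(\xi_\nu)=\nu$. It is the restriction of a $\BB$-combination of the $\delta_j$. So Lemma \ref{l:bounded} gives
\begin{equation}\label{e:quad}\nabla_{\xi_\nu}\nabla_{\xi_{\nu'}}\eta(\xi_{\nu''})=0.\end{equation}
Also $[\xi_\nu,T^v]\subset T^v$.

\emph{Step 4: the contradiction.} Consider the subbundles given generically by
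\[\cR=\{(\nabla_\epsilon b,\eta(\epsilon)):\epsilon\in T^v\}\subset\cH'\oplus\cH,\qquad\cR_0=\{\nabla_\epsilon b:\epsilon\in T^v\}\subset\cH'.\]
The projection $\cR\to\cR_0$ is generically an isomorphism. Let $Z$ be the divisor of its determinant, and put $\alpha=\sigma^{\dim W-e}\wedge\theta^{e-1}$. Since $\nabla_{\xi_\nu}\nabla_\epsilon b=\nabla_{[\xi_\nu,\epsilon]}b$, the bundle $\cR_0$ is parallel along $\cF$. Hence $\sigma_{\cR_0}\wedge\alpha=0$, and
\[\int_W\sigma_{\cR}\wedge\alpha=\int_Z\alpha.\]

We claim that this is zero. Let $Z_1$ be a prime divisor with $\alpha|_{Z_1}\neq0$. Near a general point of $Z_1$, the foliation $\cF$ is given by a submersion $y$ whose restriction to $Z_1$ is still a submersion. Moving the point, we may take the value of $y$ general, so that $b$ is an immersive holomorphic function of $y$.

Let $(z,z')$ be a local primitive of $\eta_V$, with values in $V_1\oplus V_1^\perp$. Then $z'$ is a submersive function of $y$, and $(y,z)$ are coordinates at general points. By \eqref{e:quad} and analytic continuation, a primitive of $\eta$ has the form $P(y,z)$ on the whole neighbourhood, with $P$ holomorphic in $y$ and polynomial of degree at most two in $z$. So $\cR$ is the graph of
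\[\partial_\epsilon b\longmapsto(\partial_\epsilon P)(y,z),\]
where $\epsilon$ runs over the directions in $y$ which kill $z'$. This map is holomorphic across $Z_1$. Thus $Z_1\not\subset Z$, proving the claim.

Therefore $\cR$ is parallel along $\cF$. Differentiating $(\nabla_\epsilon b,\eta(\epsilon))$ along $\xi_\nu$, and subtracting the element of $\cR$ given by $[\xi_\nu,\epsilon]$, we find that $(0,\nabla_\epsilon\eta(\xi_\nu))\in\cR$. So the section $\eta(\xi_\nu)$ is parallel along $T^v$. For $\nu\neq0$ this contradicts ($*$).\qed

\section{Property (T)}\label{s:T}

Theorem \ref{thm:I} follows from Proposition \ref{p:exact}, Theorem \ref{t:nomixed} and the next result.

\begin{proposition}\label{p:exist}
If $N$ does not have property \textup{(T)}, then $X$ carries a mixed form.
\end{proposition}

Let $B\subset\CC^q$ be the preimage of $A^0$ in the universal cover of $A$. Over $z\in B$, let $F_z$ be the fibre of $\tX/N$ and $\widetilde F_z$ the fibre of $\tX$. The latter is connected by Proposition \ref{p:exact}. Put $f=\dim F_z$.

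\subsection{A theorem of the fixed part}
Since $N$ is finitely generated and not Kazhdan, it has an orthogonal representation $H_\RR$ with a non-zero class $b\in\overline H^1(N,H_\RR)$ \cite[Theorem 6.1]{Sha}. Let $\beta_z\neq0$ be its harmonic representative on $F_z$. It has a primitive on $\widetilde F_z$, being a limit of closed forms with this property. The following is a variant of the theorem of the fixed part of Griffiths and Deligne; the computation resembles Forni's variational formulae for the Hodge norm.

\begin{lemma}\label{l:fixed}
The norm $\|\beta_z\|_{L^2(F_z)}$ is constant, and the forms $\beta_z^{1,0}$ constitute a holomorphic relative one-form over $B$.
\end{lemma}
\begin{proof}
Trivialize the family smoothly, locally over $B$. The closed forms and the closure of the exact forms are then fixed closed subspaces of $L^2$, with a smoothly varying inner product. So harmonic representatives depend smoothly on $z$.

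Let $\mathbb V$ be the complexified reduced cohomology of the fibre. It carries the constant Hermitian form $Q(\beta,\beta')=i\int\langle\beta\wedge\beta'\rangle\wedge\omega^{f-1}$. The subspaces $\mathbb V_z^{1,0}$ and $\mathbb V_z^{0,1}$ are $Q$-orthogonal, and are respectively positive and negative.

Restrict to a complex line with coordinate $z$. If $\psi_z$ is a smooth family of holomorphic forms on the fibres, its Dolbeault derivative $\partial_{\bar z}\psi$, as a section of the relative cotangent bundle, is again fibrewise holomorphic. By Cartan's formula it represents $\partial_{\bar z}[\psi_z]$.

Write $b=v+\bar v$ with $v=[\beta_z^{1,0}]$, and put $k=\partial_{\bar z}v\in\mathbb V^{1,0}$. Then $\partial_zv=-\bar k\in\mathbb V^{0,1}$. Differentiating $Q(\partial_zv,v)=0$ gives $Q(\partial_zk,v)=Q(k,k)$. Hence $I=Q(v,v)$ satisfies
\[\partial_{\bar z}I=Q(k,v),\qquad\partial_z\partial_{\bar z}I=2Q(k,k).\]
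By Cauchy--Schwarz, $-1/I$ is plurisubharmonic on $B$. It is negative, so it extends to $\CC^q$ and is constant. Thus $k=0$. A holomorphic form with zero reduced class vanishes, so $\partial_{\bar z}\beta^{1,0}=0$.
\end{proof}

\subsection{Averaging}
For $x,x'\in\widetilde F_z$ put $\Phi(x,x')=\int_{x'}^x\beta_z$. This is an $N$-equivariant pluriharmonic map on the fibre product over $B$, and
\[\Phi(x,x')+\Phi(x',x'')=\Phi(x,x'').\]
By Lemma \ref{l:fixed} and the mean value inequality, the $\Gamma$-translates of $\Phi$ are locally uniformly bounded.

Average the $N$-invariant kernel $\langle\Phi(\cdot),\Phi(\cdot)\rangle$ over large cubes in $\Gamma/N=\ZZ^{2q}$. A subsequence converges locally uniformly, with all derivatives, to a $\Gamma$-invariant positive semidefinite kernel. Pass to the Hilbert space of this kernel, keeping the notation. Now $H_\RR$ is an orthogonal representation of $\Gamma$, and $\Phi$ is $\Gamma$-equivariant. It is still pluriharmonic and additive, and its fibrewise differential has constant positive energy on the $F_z$.

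\begin{lemma}\label{l:wm}
We may assume that $H_\RR$ has no non-zero finite-dimensional $N$-invariant subspace.
\end{lemma}
\begin{proof}
Let $\tau$ be a finite-dimensional irreducible orthogonal representation of $N$. It suffices to show that the $\tau$-isotypic component $\Phi_\tau$ vanishes. Let $I_\tau(z)$ be its energy on $F_z$.

For a local holomorphic section $x(z)$, the cocycle $n\mapsto\Phi_\tau(nx(z),x(z))$ is pluriharmonic in $z$. By Lemma \ref{l:fixed}, $I_\tau(z)$ is the squared norm of its class for a Hilbert norm independent of $z$. So $I_\tau$ is plurisubharmonic. Being bounded, it is constant.

The sum of all $I_\tau$ is finite, and $\Gamma$ permutes them. So if $I_\tau\neq0$, the class of $\tau$ is fixed by a finite index subgroup of $\Gamma$. This subgroup acts by conjugation on the finite-dimensional algebra $\tau(\RR[N])$, through a virtually abelian group by Theorem \ref{thm:JR}. Hence $\tau(N)$ is virtually solvable. By Lemma \ref{l:fab} it is finite and $H^1(N,\tau)=0$. This contradicts $I_\tau\neq0$.
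\end{proof}

\subsection{Extension across the singular fibres}

\begin{lemma}\label{l:disc}
Let $x,y\colon\Delta\to\tX$ be holomorphic discs with the same projection to $\CC^q$, mapping $\Delta\setminus\{0\}$ into $B$. Then $\Phi(x(t),y(t))$ extends harmonically across $0$.
\end{lemma}
\begin{proof}
Pull back the family to $\Delta$. Choose a family of smooth complete intersection curves in the fibres over $t\neq0$, passing through the images of $x(t)$ and $y(t)$ and meromorphic at $0$. Their preimages in $\tX$ are connected by the Lefschetz theorem. The energy of $d\Phi$ on these curves is a fixed multiple of its energy on the fibres, hence constant.

After shrinking and a ramified base change, the curves have a semistable model in which both sections avoid the nodes. Transport a path joining $y(t)$ to $x(t)$ over the sector $0\leq\arg t\leq2\pi$. It can be taken to have bounded length outside the necks, and to cross them a bounded number of times with bounded winding. The necks are flat cylinders of circumference $2\pi$ and length $O(\log|t|^{-1})$. The mean value and Cauchy--Schwarz inequalities give
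\[\|\Phi(x(t),y(t))\|=O\big((\log|t|^{-1})^{1/2}\big).\]
So the singularity is removable.
\end{proof}

\begin{lemma}\label{l:global}
There is a pluriharmonic map $u\colon\tX\to H_\RR$ with $u(x)-u(x')=\Phi(x,x')$.
\end{lemma}
\begin{proof}
Flatten a multisection of $a$. This gives a smooth projective modification $A'\to A$ and a finite flat cover $S\to A'$, with a morphism $S\to X$ over $A$. Let $X'\to X$ be a smooth modification mapping to $A'$, and put $\widetilde A'=A'\times_A\CC^q$.

For a small ball $U\subset\widetilde A'$, lift the part $S_U$ of $S$ lying over $U$ to $\tX$, compatibly with the maps to $\CC^q$. For general $x\in\tX'$ over $U$, let $u_U(x)$ be the average of $\Phi(x,y)$ over the points $y$ of $S_U$ in the same fibre. This is pluriharmonic outside a proper analytic subset.

By Lemma \ref{l:disc}, applied after a ramified base change, $u_U$ extends on each disc transverse to a divisorial component of that subset at a general point. By the Poisson formula on these discs, and Hartogs' theorem in codimension two, it extends pluriharmonically to the whole preimage of $U$.

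The differences $u_U-u_{U'}$ descend to $U\cap U'$. They define a class in $H^1(\widetilde A',\mathcal P)$, where $\mathcal P$ is the sheaf of pluriharmonic maps to $H_\RR$. The class is independent of the local primitives chosen, so it is $N$-invariant. With $H=H_\RR\otimes\CC$, we have an exact sequence
\[0\to iH_\RR\to\mathcal O(H)\to\mathcal P\to0.\]
The higher cohomology of $\mathcal O$ vanishes on the smooth modification $\widetilde A'$ of $\CC^q$. By nuclearity, so does that of $\mathcal O(H)$. Thus $H^1(\widetilde A',\mathcal P)$ embeds in $\Hom(H_2(\widetilde A',\ZZ),H_\RR)$, which has no $N$-invariants by Lemma \ref{l:wm}.

So the $u_U$ can be corrected to glue on $\tX'$. The result is constant on the compact fibres of $\tX'\to\tX$, and descends.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exist}]
Let $\Gamma$ act on $H$-valued functions and forms on $\tX$ in the natural way. For $\gamma\in\Gamma$, the function $\gamma u-u$ comes from $\CC^q$. So
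\[\gamma\,\partial u-\partial u=\sum_jc_j(\gamma)\,dz_j,\]
where each $c_j$ is a cocycle with values in holomorphic functions. By a partition of unity, $c_j(\gamma)=\gamma w_j-w_j$ for some smooth $w_j\colon\tX\to H$. The forms $\psi=\partial u-\sum w_jdz_j$ and $\db w_j$ descend to $X$.

Write $\db w_j=\zeta_j+\lim_n\db s_{j,n}$, with $\zeta_j$ harmonic and $s_{j,n}$ smooth sections of $\cH$. Since $\|\partial s\|=\|\db s\|$ for every section, the $ds_{j,n}$ converge in $L^2$. Let $W_j$ be a primitive on $\tX$ of the closed form $\zeta_j+\lim ds_{j,n}$. Then $w_j-W_j$ is holomorphic, and $b_j(\gamma)=\gamma W_j-W_j$ is a cocycle with values in $H$.

The holomorphic form
\[\eta_0=\partial u-\sum_j(w_j-W_j)\,dz_j=\psi+\sum_jW_j\,dz_j\]
satisfies $\gamma\eta_0-\eta_0=\sum b_j(\gamma)dz_j$. Its differential is a holomorphic two-form on $X$. It is also the limit of the forms $\partial(\psi+\sum s_{j,n}dz_j)$, so it is zero.

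Let $\Gamma$ act on $E=H\oplus\CC^q$ by $\gamma(v,z)=(\gamma v-\sum b_j(\gamma)z_j,z)$. Then $\eta=(\eta_0,dz)$ is a closed holomorphic form with values in $\cE$. On a general fibre it equals $\partial u\neq0$. By Lemma \ref{l:wm} it is a mixed form.
\end{proof}

\section{Virtually abelian quotients}\label{s:fin}

In this section we assume (Ab) and (GL).

\subsection{Varieties of general type}
We pass from curves of fixed genus to rational curves through symmetric powers, in the spirit of Caporaso--Harris--Mazur \cite{CHM}.

\begin{proposition}\label{p:gt}
A smooth projective variety $Y$ of general type and positive dimension is not geometrically-special.
\end{proposition}
\begin{proof}
Let $f_i\colon C\to Y$ be a covering set. We may assume $g(C)\geq2$; put $m=g(C)+1$. For some $l$, there are sections of $lK_{Y^m}$ vanishing on all diagonals $y_j=y_k$, whose common zeros lie in these diagonals and the pullbacks of a divisor of $Y$.

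Put $r=2lm\cdot m!$. Replace $Y$ by $Y^r$ and the $f_i$ by all their $r$-tuples, which again form a covering set. Products of $r$ of the above sections are sections of $lK_{Y^m}$ vanishing to order $r$ on the diagonals.

Let $W_0\subset(C\times Y)^m$ be the limit of the varieties $\operatorname{graph}(f_i)^m$, and let $W$ be an $\mathfrak S_m$-equivariant resolution. Almost all $r$-tuples consist of non-constant maps, so one of our sections, say $\tau$, is non-zero on $W$.

Each of the $m$ projections $W\to C^m\times Y$ is dominant. In particular, $W$ is not uniruled. On such a variety, torsion-free quotients of $\Omega^1_W$ have pseudo-effective determinant \cite{CP}. So $K_W-K_{C^m}-\operatorname{pr}_j^*K_Y$ is pseudo-effective for each $j$. Averaging over $j$, we see that $K_W-\frac1{2m}K_{Y^m}$ is big. That is, $2lmK_W-\operatorname{div}\tau$ is big.

Points of $W$ with non-trivial stabilizer lie over the diagonals. Hence the $k$-canonical forms vanishing to order $k\cdot m!$ at all these points, for $k\geq0$, form a graded ring of transcendence degree $\dim W+1$. So do the invariant ones. By \cite[Lemma 4.1]{CHM}, an invariant $k$-canonical form vanishing to order $k(|G_w|-1)$ at each point $w$ with stabilizer $G_w$ is regular on a resolution of the quotient. Thus $W_0/\mathfrak S_m$ is of general type.

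But it contains a dense union of copies of $\operatorname{Sym}^mC$, and these are uniruled since $m>g(C)$. This contradicts (GL).
\end{proof}

\subsection{Big homomorphisms}
\begin{proof}[Proof of Theorem \ref{thm:II}]
Let $X\to Y$ be a model of Campana's core \cite{Ca04}. Its very general fibre $Z$ is special. The saturation $\mathcal L\subset\Omega_X^{\dim Y}$ of the pullback of $K_Y$ has Iitaka dimension $\dim Y$ and defines the fibration. These properties persist for the Stein factorization on a finite \'etale cover, and we pass to such covers freely.

By (Ab), the image $K$ of $\pi_1(Z)$ is a virtually abelian normal subgroup of $\Gamma$. Let $K_0\subset K$ be a characteristic free abelian subgroup of finite index. We may assume that the image of $\Gamma$ in $\mathrm{GL}(K_0)$ is torsion-free. Then $K_0$ is central in $K$, so $K_0\otimes\QQ=H_1(K,\QQ)$.

The monodromy on $\Hom(K,\QQ)\subset H^1(Z,\QQ)$ factors through $\Gamma$, so it is virtually abelian. Its Zariski closure has semisimple identity component \cite[4.2.9]{Del}. It is therefore finite, and we may assume it trivial. By the global invariant cycle theorem \cite[4.1.1]{Del}, every homomorphism $K\to\QQ$ extends to $\Gamma$. Thus $K\cap N$ is finite.

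Since $\Gamma$ has a big homomorphism, $Z\to A$ is generically finite onto its image. Being special, $Z$ is birational to $\Alb(Z)$ \cite[Proposition 5.3]{Ca04}. Choose a quotient $A\to A_1$ with connected fibres such that $\Alb(Z)\to A_1$ is an isogeny. Replace $A_1$ by the cover corresponding to the image of $K$, and $X$ by its pullback. Now $Z$ maps birationally onto $A_1$, so $X$ is birational to $A_1\times Y$.

A general fibre $S$ of $X\to A_1$ is then birational to $Y$. The big sheaf $\mathcal L|_S$ maps non-trivially to $K_S$, so $Y$ is of general type. By Proposition \ref{p:gt} it is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:III}]
Let $\Gamma\to G$ be surjective, with $G$ residually finite or virtually torsion-free. We reduce to Theorem \ref{thm:II} as in \cite[\S4]{Kol}. Let $X\to S$ be the associated Shafarevich map, on smooth models for which it is smooth outside a normal crossing divisor.

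For a small polydisc $U\subset S$, the image of $\pi_1(X_U)$ in $G$ is finite. Indeed, the general fibre contributes a finite normal subgroup, and the quotient is abelian and generated by meridians of finite order. Cover $S$ by finitely many polydiscs, and choose a normal subgroup $G'\subset G$ of finite index meeting the corresponding finite groups trivially.

Let $X'$ be the associated cover, and $X'\to S'$ the Stein factorization over $S$. The $G'$-covering of $X'$ is trivial locally over $S'$, so it descends to $S'$. A resolution of $S'$ thus has a big homomorphism onto $G'$, and it is geometrically-special. By Theorem \ref{thm:II}, $G'$ is virtually abelian.

Apply this to $\Gamma/N_0$, where $N_0$ is the intersection of all finite index subgroups. It follows that the profinite completion of $\Gamma$ is virtually abelian. Moreover, there is a finite index subgroup $\Gamma'$ with $\Gamma'/N_0$ free abelian. The corresponding cover has maximal irregularity, and its Albanese kernel is $N_0$, which is therefore finitely generated. If $N_1\subset N_0$ is characteristic of finite index, then $\Gamma'/N_1$ is finitely generated and finite-by-abelian, hence residually finite. So $N_1=N_0$, and $N_0$ has no non-trivial finite quotient.
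\end{proof}

\end{document}
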